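\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\betain}{\beta_{\mathrm{in}}}
\newcommand{\betaout}{\beta_{\mathrm{out}}}
\newcommand{\betainner}{\beta^{\mathrm{inner}}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unif}{\boldsymbol{\mu}}
\newcommand{\Same}{\textnormal{\textsc{SameCluster}}}
\newcommand{\Which}{\textnormal{\textsc{WhichCluster}}}

\title{A Simple Sublinear-Time Clustering Oracle for Signed Graphs}
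\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed graph marks each of its edges as friendly or hostile, and a
\emph{polarized} community in such a graph consists of two opposing groups with
few ties to the outside. Neumann and Peng (ICML 2022) showed that if a
bounded-degree signed graph splits into a few large polarized communities, then
the community of almost every vertex can be found in $\tilde{O}(\sqrt{n})$ time.
We give a short proof of their theorem, under a weaker assumption on the
parameters. Our oracle only checks whether random walks from two vertices share
an endpoint, and it never reads an edge sign. The analysis compares these walks
with a nearby Markov chain that mixes rapidly inside each community. Beyond
elementary probability, it uses only the classical conductance bound for mixing.
Applied to the double cover of the graph, the same proof also recovers the two
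opposing groups of each community.
\end{abstract}

\section{Introduction}
Many networks contain both friendly and hostile interactions, and they are
naturally described by graphs whose edges carry a sign. Following
Harary~\cite{harary}, such a graph is \emph{balanced} if its vertices form two
groups, with positive edges inside the groups and negative edges between them. A
\emph{polarized community} is a vertex set that is nearly balanced, is left by
few edges, and has no small subset with these two properties.

When a graph is too large to be read in full, one may still want to know the
communities of a few vertices. A \emph{clustering oracle} serves this purpose.
After sublinear preprocessing, it answers the query $\Which(v)$ in sublinear
time, and its answers describe a partition close to the hidden one.

Neumann and Peng~\cite{NP22} proved that such an oracle exists for polarized
communities. They obtain an eigenvalue gap from the higher-order signed Cheeger
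inequality~\cite{AL20} and show that the spectral embedding of each community
concentrates around two opposite points. They then prove upper and lower bounds
on a distance between signed random walk vectors, bound the norms of these
vectors, and bound the variance of an estimator for their dot products.

\medskip\noindent\textbf{Our contributions.}
We prove their theorem with a simpler oracle, whose analysis needs no signed
Laplacian, higher-order Cheeger inequality, spectral embedding or dot product
estimate (Thm.~\ref{thm:oracle}). The proof has two ideas.

First, \emph{the signs can be ignored}. As noted in~\cite{NP22}, a polarized
community need not be an expander once its signs are erased. However, each of its
sparse cuts is paid for by edges that violate balance, and these are rare. If we
let the walk jump from the endpoints of such edges to random vertices of the
community, we get a rapidly mixing chain. A short walk from a typical vertex is
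unlikely to notice the change, so its endpoint is nearly uniform in total
variation.

Second, \emph{collisions need not be counted}. We only ask whether some walk from
$u$ and some walk from $v$ end at the same vertex. Unlike a collision count, this
test is not upset by a few walks that get trapped in a small set. Closeness in
total variation is therefore all we need.

The argument also gives more than the original statement. For $k$ communities and
maximum degree $d$, the factor $k^7d^3\log k$ in the assumption drops to
$k^2d^2\log^2k$, and the running time no longer depends on the error parameter.
Moreover, we obtain a provable oracle for the opposing groups
(Cor.~\ref{cor:bicluster}), a task for which~\cite{NP22} gives a heuristic.

\medskip\noindent\textbf{Related work.}
We know of no proof of the theorem other than the one in~\cite{NP22}. For unsigned
graphs, collisions of random walks were used to test expansion by Goldreich and
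Ron~\cite{GR00}. The scheme of sampling a few vertices and comparing their walks,
which both~\cite{NP22} and this paper follow, is due to Czumaj, Peng and
Sohler~\cite{CPS15}. Later oracles~\cite{GKLMS21,SP23,KKW26} avoid a $\log n$ gap
between inner and outer conductance. They work with spectral embeddings and
assume that each cluster induces an expander.

Closest to our analysis are the works of Kale, Peres and Seshadhri~\cite{KPS13}
and of Peng~\cite{Peng20}. They show that walks from most vertices still mix in
noisy expanders and noisy clusterable graphs, respectively, by comparison with a
better-behaved chain. We use the same principle with a different chain: they
observe the walk on the noise-free part, whereas we add jumps similar to the
teleportation in PageRank~\cite{BP98}. The error of Peng's oracle grows as the
square root of the noise rate, while a linear dependence is needed here. Kapralov
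and Kochetkova~\cite{KK26} address the sensitivity of collision counts to noise
in the harder setting of constant outer conductance and arbitrary cluster sizes.

Our bound on walks that change clusters is the escape argument of Spielman and
Teng~\cite{ST13}. Fixing the randomness to make answers consistent
(as in~\cite{Peng20}) and passing to the double cover (see, e.g.,~\cite{BL06}) are
standard devices.

\section{Preliminaries}
Let $G=(V,E,\sigma)$ be a simple graph on $n$ vertices with signs
$\sigma\colon E\to\{+,-\}$ and degrees between $1$ and $d$. (Positive degrees are
also needed in~\cite{NP22}, where one divides by them.) We write $\vol_G(S)$ for
the sum of the degrees in $S$, $E(S,T)$ for the set of edges between disjoint sets
$S$ and $T$, and $G[U]$ for the subgraph induced by $U$. Logarithms are natural.

\medskip\noindent\textbf{Signed bipartiteness ratio.}
Let $(V_1,V_2)$ be a partition of $U\subseteq V$, where one part may be empty. An
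edge of $G[U]$ is \emph{frustrated} if it is positive and joins the two parts, or
if it is negative and lies within one part. Set
\[
  e_G(V_1,V_2)=2\cdot\#\{\text{frustrated edges}\}+\abs{E(U,V\setminus U)},
  \qquad
  \beta_G(U)=\min_{(V_1,V_2)}\frac{e_G(V_1,V_2)}{\vol_G(U)},
\]
where the minimum is over all partitions of $U$.

\medskip\noindent\textbf{Mixing of Markov chains.}
Vectors are row vectors. We write $\one_u$ for the indicator of a vertex $u$ and
$\unif_U$ for the uniform distribution on $U$. For vectors \emph{and for
matrices}, $\norm{\cdot}_1$ is the sum of the absolute values of all entries. We
use the following textbook form of the ordinary Cheeger inequality.

\begin{theorem}[Sinclair and Jerrum~{\cite[Sec.~3]{SJ89}}]
\label{thm:SJ}
Let $\QQ$ be a symmetric stochastic matrix indexed by $U$ whose diagonal entries
are at least $\frac12$, and let $\Phi\in(0,1]$. Suppose that
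$\sum_{u\in S,v\in T}\QQ(u,v)\ge\Phi\min\{\abs{S},\abs{T}\}$ for every partition
$(S,T)$ of $U$. Then $\bigl|\QQ^t(u,v)-1/\abs{U}\bigr|\le(1-\Phi^2/2)^t$ for all
$u,v\in U$ and $t\in\mathbb{N}$.
\end{theorem}

\section{Main Result and Algorithm}
We use the notion of clustering from~\cite{NP22}. The \emph{inner signed
bipartiteness ratio} $\betainner(H)$ of a signed graph $H$ is the minimum of
$\beta_H(S)$ over all sets $S$ with $0<\vol_H(S)\le\frac12\vol_H(V(H))$.

\begin{definition}
\label{def:clustering}
A \emph{$(k,\betain,\betaout)$-clustering} of $G$ is a partition of $V$ into
\emph{clusters} $U_1,\dots,U_k$, each of which satisfies
$\beta_G(U_i)\le\betaout$ and $\betainner(G[U_i])\ge\betain$.
\end{definition}

For each cluster $U_i$ we fix a partition $(V_{2i-1},V_{2i})$ that attains
$\beta_G(U_i)$. Its parts are the \emph{opposing groups} of $U_i$.

Let $k\ge2$ and $\varepsilon,\betain,\gamma\in(0,1]$; for $k=1$ the constant
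answer is always correct. The algorithm knows $n,d,k,\betain$ and $\gamma$. In
constant time it can draw a random vertex or a random number from $[6d]$, and it
can ask for the $i$-th neighbor of a vertex or learn that there is none.

\begin{theorem}
\label{thm:oracle}
There is an absolute constant $C$ for which the following holds. Suppose that $G$
has a $(k,\betain,\betaout)$-clustering $U_1,\dots,U_k$ with
$\abs{U_i}\ge\gamma n/k$ for all $i$, and that
\begin{equation}
\label{eq:gap}
  \betaout\le\frac{\gamma^2\,\varepsilon\,\betain^2}{C\,k^2\log^2(k)\,d^2\log n}.
\end{equation}
Let $\tau=\sqrt{n}\,d^2\betain^{-2}\log^2n$. In time
$O(\gamma^{-1}k^2\log(k)\cdot\tau)$ one can construct an oracle such that:
\begin{enumerate}
\item Every $\Which$ query takes time $O(k\tau)$ and uses no further randomness.
\item With probability at least $0.9$, the sets $P_j=\{v\in V:\Which(v)=j\}$
satisfy
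\[
  \abs{P_{\pi(i)}\triangle U_i}\le\frac{\varepsilon}{\log k}\abs{U_i}
  \qquad\text{for all } i\in[k],
\]
for some permutation $\pi$ of $[k]$.
\end{enumerate}
Neither the construction nor the queries read any edge sign.
\end{theorem}

The main theorem of~\cite{NP22} treats $\gamma$ as a constant and assumes
$\betaout<\varepsilon\betain^2/(C'\log(k)k^7d^3\log n)$ for a sufficiently large
constant $C'$, together with a lower bound on $n$. It promises error
$O(\varepsilon/\log k)\abs{U_i}$ with probability $0.9$, and preprocessing and
query time $O(\sqrt{n}\poly(\frac{kd\log n}{\varepsilon\betain}))$. For
$C'\ge C/\gamma^2$ its assumption implies~\eqref{eq:gap}, so
Thm.~\ref{thm:oracle} contains it in full.

If we do read the signs, we can also separate the opposing groups.

\begin{corollary}
\label{cor:bicluster}
Under the assumptions of Thm.~\ref{thm:oracle} with a larger absolute constant
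$C$, there is an oracle with the same time bounds whose answers partition $V$
into sets $P_1,\dots,P_{2k}$. With probability at least $0.9$, some permutation
$\pi$ of $[2k]$ satisfies
$\abs{P_{\pi(j)}\triangle V_j}\le\frac{\varepsilon}{\log k}\abs{U_{\lceil j/2\rceil}}$
for all $j\in[2k]$.
\end{corollary}

\subsection{The Algorithm}
The algorithm has four parameters:
\[
  t=\Bigl\lceil\frac{288d^2}{\betain^2}\log(150n)\Bigr\rceil,\qquad
  R=\lceil3\sqrt{n}\rceil,\qquad
  h=\lceil18\log(40n^2)\rceil,\qquad
  s=\Bigl\lceil\frac{k}{\gamma}\log(40k)\Bigr\rceil.
\]

\noindent\textbf{Lazy random walks.}
In each step, a walk draws $i\in[6d]$ uniformly. It moves to the $i$-th neighbor
of the current vertex if there is one, and otherwise it stays. Its transition
matrix $\WW$ is symmetric, with $\WW(u,v)=\frac{1}{6d}$ for every edge $uv$.

\medskip\noindent\textbf{Comparing two vertices.}
A \emph{round} on $(u,v)$ runs $R$ walks of length $t$ from $u$ and another $R$
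from $v$, all independent. It says ``yes'' if some walk from $u$ and some walk
from $v$ have the same endpoint, and ``no'' otherwise. The procedure $\Same(u,v)$
runs $h$ independent rounds and says ``yes'' if more than half of them do. We
regard ``yes'' as the correct answer exactly when $u$ and $v$ lie in the same
cluster.

\medskip\noindent\textbf{Preprocessing.}
Draw the $2hRt$ random numbers that one call of $\Same$ needs, and reuse them in
every call. Independently, draw uniform vertices $u_1,\dots,u_s$, the
\emph{seeds}. Go through the seeds in order, and keep $u_i$ as a
\emph{representative} if $\Same(w,u_i)$ says ``no'' for every representative $w$
kept so far. Stop when there are $k$ representatives or no seeds remain. Call the
representatives $w_1,w_2,\dots$

\medskip\noindent\textbf{Query procedure.}
$\Which(v)$ returns the first $j$ for which $\Same(w_j,v)$ says ``yes'', and it
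returns $1$ if there is no such $j$.

\subsection{Main Technical Contribution}
The analysis consists of three lemmas, which hold for every
$(k,\betain,\betaout)$-clustering. All proofs are in App.~\ref{sec:proofs}.

Call an edge \emph{defective} if it joins two clusters, or if it lies inside a
cluster $U_i$ and is frustrated by $(V_{2i-1},V_{2i})$. Let $b(u)\le d$ be the
number of defective edges at $u$, let $b(S)=\sum_{u\in S}b(u)$, and let
$E_0(S,T)$ be the set of non-defective edges in $E(S,T)$. The first lemma says
that defects are rare and that they make up for any lack of expansion. It is the
only step in the proof of Thm.~\ref{thm:oracle} that involves signs.

\begin{lemma}
\label{lem:defects}
We have $b(V)\le\betaout dn$. Moreover, whenever a cluster is partitioned into two
sets, these can be named $S$ and $T$ so that
$\abs{E_0(S,T)}+b(S)\ge\betain\abs{S}$.
\end{lemma}

The second lemma repairs the walk by adding jumps at the defects. The repaired
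chain appears only in the analysis.

\begin{lemma}
\label{lem:repair}
There is a symmetric stochastic matrix $\QQ$, with $\QQ(u,v)=0$ whenever $u$ and
$v$ lie in different clusters, such that
\begin{enumerate}
\item[(a)] $\norm{\WW^j-\QQ^j}_1\le j\betaout n$ for all $j\ge1$, and
\item[(b)] $\norm{\one_u\QQ^t-\unif_U}_1\le\frac{1}{150}$ for every cluster $U$
and every $u\in U$.
\end{enumerate}
\end{lemma}

The third lemma combines this with the birthday paradox.

\begin{lemma}
\label{lem:round}
There is a set $B\subseteq V\times V$ with $\abs{B}\le400\,t\betaout n^2$ such
that a round on any pair $(u,v)\notin B$ errs with probability at most $\frac13$.
\end{lemma}

Thus $\Same$ is correct on almost all pairs, and Thm.~\ref{thm:oracle} follows
because random seeds take part in few of the exceptional ones.

\section{Conclusion}
Under the assumptions of Neumann and Peng, the unsigned graph alone determines the
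polarized communities up to a small error, and a birthday test finds them. This is
in line with the experiments in~\cite{NP22}, where unsigned oracles found the
communities well and the signs mattered for separating the opposing groups.

Like the original proof, ours needs a factor $\log n$ between $\betaout$ and
$\betain^2$, since a typical walk must mix before it meets a defect. It would be
interesting to remove this factor for signed graphs, perhaps with the methods
of~\cite{GKLMS21,KK26}.

\appendix

\section{Deferred Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:defects}}
By definition, $b(U_i)=e_G(V_{2i-1},V_{2i})\le\betaout d\abs{U_i}$. Summing over
$i$ gives the first claim.

For the second, let $H=G[U_i]$ and name the two parts of $U_i$ so that
$\vol_H(S)\le\vol_H(T)$. The sum $\abs{E_0(S,T)}+b(S)$ counts each frustrated edge
inside $S$ twice and each edge of $G$ leaving $S$ once. Using
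$\betainner(H)\ge\betain$ and then $\betain\le1$, we get
\begin{align*}
  \abs{E_0(S,T)}+b(S)
  &=e_H(S\cap V_{2i-1},S\cap V_{2i})+\abs{E(S,V\setminus U_i)}\\
  &\ge\betain\vol_H(S)+\abs{E(S,V\setminus U_i)}
   \;\ge\;\betain\vol_G(S)\;\ge\;\betain\abs{S}. \tag*{\qedsymbol}
\end{align*}

\subsection{Proof of Lemma~\ref{lem:repair}}
For distinct vertices $u,v$ of the same cluster $U$, set
\[
  \QQ(u,v)=\WW(u,v)+\frac{b(u)+b(v)}{6d\abs{U}},
\]
and set $\QQ(u,v)=0$ between clusters. In each row these entries sum to at most
$\frac{d}{6d}+\frac{2d}{6d}=\frac12$. We put the remaining mass, which is at least
$\frac12$, on the diagonal.

(a) Edges between clusters are defective, so the entries between clusters
contribute at most $\frac{b(V)}{6d}$ to $\norm{\WW-\QQ}_1$. The other off-diagonal
entries contribute at most $\frac{2b(V)}{6d}$. The rows of $\WW-\QQ$ sum to zero,
so including the diagonal at most doubles the total. Hence
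$\norm{\WW-\QQ}_1\le b(V)/d\le\betaout n$ by Lem.~\ref{lem:defects}. Multiplying
by a doubly stochastic matrix on either side does not increase $\norm{\cdot}_1$,
so (a) follows from
\[
  \WW^j-\QQ^j=\sum_{i=0}^{j-1}\WW^i(\WW-\QQ)\QQ^{j-1-i}.
\]

(b) Let $(S,T)$ be a partition of $U$, named as in Lem.~\ref{lem:defects}. Then
\[
  \sum_{u\in S,\,v\in T}\QQ(u,v)
  \ge\frac{1}{6d}\Bigl(\abs{E_0(S,T)}+b(S)\frac{\abs{T}}{\abs{U}}\Bigr)
  \ge\frac{\betain}{6d}\cdot\frac{\abs{S}\abs{T}}{\abs{U}}
  \ge\frac{\betain}{12d}\min\{\abs{S},\abs{T}\}.
\]
We apply Thm.~\ref{thm:SJ} to the block of $\QQ$ on $U$. It shows that each entry
of $\one_u\QQ^t-\unif_U$ has absolute value at most
$\exp(-t\betain^2/(288d^2))\le\frac{1}{150n}$, which gives (b). \qed

\subsection{Proof of Lemma~\ref{lem:round}}
\textbf{Different clusters.}
For $u,v$ in different clusters, put $(u,v)$ into $B$ if
$\WW^{2t}(u,v)>\frac{1}{48n}$. Since $\QQ^{2t}(u,v)=0$,
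Lem.~\ref{lem:repair}(a) shows that there are at most $96\,t\betaout n^2$ such
pairs. On any other pair from different clusters, by the union bound and the
symmetry of $\WW$, a round says ``yes'' with probability at most
\[
  R^2\sum_{w\in V}\WW^t(u,w)\WW^t(v,w)=R^2\,\WW^{2t}(u,v)
  \le\frac{16n}{48n}=\frac13.
\]

\noindent\textbf{Same cluster.}
Call a vertex $u$ \emph{bad} if $\norm{\one_u\WW^t-\one_u\QQ^t}_1>\frac1{150}$. By
Lem.~\ref{lem:repair}(a), at most $150\,t\betaout n$ vertices are bad. Add to $B$
all pairs that contain a bad vertex. Then $\abs{B}\le(96+300)\,t\betaout n^2$.

Let $(u,v)\notin B$ with $u,v$ in a cluster $U$ of size $m$. Put
$r=\lceil3\sqrt{m}\rceil\le R$, so that $9m\le r^2\le16m$. Let $X_1,\dots,X_r$ and
$Y_1,\dots,Y_r$ be the endpoints of the first $r$ walks from $u$ and from $v$. By
Lem.~\ref{lem:repair}(b), the law of each endpoint is within $\ell_1$-distance
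$\frac{2}{150}$ of $\unif_U$, that is, within total variation distance
$\frac1{150}$. We can therefore couple the endpoints with uniform vertices
$X_i',Y_j'\in U$ so that the $2r$ pairs $(X_i,X_i')$, $(Y_j,Y_j')$ are independent
and each pair disagrees with probability at most $\frac1{150}$.

The $r^2$ events $X_i'=Y_j'$ are pairwise independent and have probability $1/m$
each. By Chebyshev's inequality, the probability that none of them occurs is at
most $m/r^2$. If $X_i'=Y_j'$ does occur, then the round says ``yes'' unless
$X_i\ne X_i'$ or $Y_j\ne Y_j'$. As $Y_j'$ is uniform and independent of
$(X_i,X_i')$,
\[
  \Pr[X_i'=Y_j'\text{ and }X_i\ne X_i']\le\frac{1}{150m},
\]
and symmetrically for $Y_j\ne Y_j'$. So the round says ``no'' with probability at
most
\[
  \frac{m}{r^2}+\frac{2r^2}{150m}\le\frac19+\frac{32}{150}<\frac13.
  \tag*{\qedsymbol}
\]

\subsection{Proof of Thm.~\ref{thm:oracle}}
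\textbf{Correctness.}
Let $B$ be the set from Lem.~\ref{lem:round}. We have
$t=O(d^2\betain^{-2}\log n)$ and $s=O(\gamma^{-1}k\log k)$, so for large $C$
assumption~\eqref{eq:gap} gives $\abs{B}\le\varepsilon n^2/(40s^2)$. Let $Z$ be
the set of vertices $v$ with $(u_i,v)\in B$ for some seed $u_i$. Each of the
following four statements fails with probability at most $\frac1{40}$.
\begin{enumerate}
\item \emph{$\Same$ is correct on all pairs outside $B$.} By
Lem.~\ref{lem:round} and Hoeffding's inequality, it errs on a given such pair with
probability at most $e^{-h/18}\le1/(40n^2)$. We take a union bound, which is valid
although the calls share their random numbers.
\item \emph{Every cluster contains a seed.} This fails with probability at most
$k(1-\gamma/k)^s\le\frac1{40}$.
\item \emph{No pair $(u_i,u_j)$ with $i<j$ lies in $B$.} This fails with
probability at most $s^2\abs{B}/n^2\le\frac1{40}$.
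\item \emph{$\abs{Z}\le\varepsilon n/s$.} This is Markov's inequality, since
$\mathbf{E}\abs{Z}\le s\abs{B}/n\le\varepsilon n/(40s)$.
\end{enumerate}
With probability at least $0.9$, all four hold. By the first three, the
preprocessing keeps exactly the first seed of each cluster. Let $w_{\pi(i)}$ be
the representative in $U_i$. By the first statement, every $v\in U_i\setminus Z$
receives the answer $\pi(i)$. Thus $P_{\pi(i)}\triangle U_i\subseteq Z$ for all
$i$, and
\[
  \abs{Z}\le\frac{\varepsilon n}{s}
  \le\frac{\varepsilon}{\log k}\cdot\frac{\gamma n}{k}
  \le\frac{\varepsilon}{\log k}\abs{U_i}.
\]

\noindent\textbf{Running time.}
A round simulates $2R$ walks and sorts their endpoints. Hence one call of $\Same$
takes time $O(hR(t+\log n))=O(\tau)$. The preprocessing draws $O(\tau+s)$ random
numbers and makes at most $sk$ calls, and a query makes at most $k$ calls. \qed

\subsection{Proof of Corollary~\ref{cor:bicluster}}
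The \emph{double cover} $\widehat{G}$ has vertex set $V\times\{+,-\}$, and it
joins $(u,x)$ to $(v,\sigma(uv)x)$ for every edge $uv$ and sign $x$. A neighbor
query in $\widehat{G}$ costs one neighbor query in $G$ and the reading of one
sign. Partition the $2n$ vertices of $\widehat{G}$ into the $2k$ clusters
\[
  \widehat{U}_{2i-1}=(V_{2i-1}\times\{+\})\cup(V_{2i}\times\{-\}),\qquad
  \widehat{U}_{2i}=(V_{2i}\times\{+\})\cup(V_{2i-1}\times\{-\}).
\]
Both sets project bijectively onto $U_i$, so they have at least
$\gamma\frac{2n}{2k}$ vertices.

Call an edge of $\widehat{G}$ defective if its projection is. These are exactly
the edges between different clusters of $\widehat{G}$. Within each cluster the
projection preserves $b(\cdot)$ and $\abs{E_0(\cdot,\cdot)}$, so the conclusions
of Lem.~\ref{lem:defects} hold for $\widehat{G}$, with $2n$ in place of $n$. The
rest of the proof of Thm.~\ref{thm:oracle} used only these conclusions, the bounds
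on degrees and cluster sizes, and the fact that edges between clusters are
defective. It therefore yields an oracle for
$\widehat{U}_1,\dots,\widehat{U}_{2k}$; replacing $(n,k)$ by $(2n,2k)$
in~\eqref{eq:gap} only changes $C$. We answer the query $v$ by $\Which((v,+))$.
Since $(v,+)\in\widehat{U}_j$ if and only if $v\in V_j$, the error bound carries
over. \qed

\end{document}
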